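\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\mm}{\mathsf m}
\newcommand{\dist}{\mathbf d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The lifetime of propagation of chaos\\ for supercritical interaction kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

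\begin{abstract}
Moderately interacting diffusions in a contractive force field propagate chaos
uniformly in time when their kernel is small in $L^k(\R^d)$ with $k>d$. We
determine what happens below this threshold. First, consider a kernel with a
singularity of order $|x|^{-s-1}$, $0<s<d-1$, mollified at scale $N^{-\alpha}$
with $\alpha<1/s$. We prove that the $N$ particles follow any exponentially
stable solution of the limit equation, with an algebraic rate, up to time
$\exp(N^{1-\alpha s-\eps})$. No sign, symmetry or gradient structure is needed,
and kernels in $L^k$, $k\ge1$, or given by measures are also treated. Second,
for attractive Riesz-type kernels and $\alpha<1/(2s)$, we show that the
approximation lasts exactly until time
$\exp\big((c+o(1))N^{1-\alpha s}\log^2N\big)$, with an explicit constant $c$,
and that the particles then collapse to a point. This covers the
three-dimensional Keller--Segel system in the whole moderate regime. In
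particular, for every $k<d$, uniform-in-time propagation of chaos fails for some
arbitrarily small kernels in $L^k$.
\end{abstract}

\noindent{\bf MSC2020 subject classification:} 60K35, 60H10, 35Q84, 82C22, 82C26.

\section{Introduction}

A mean-field equation describes a large particle system only for as long as the
two remain close. For singular interactions, most results give closeness on a
fixed time interval. This paper is about how long the approximation actually
lasts.

On $\R^d$, $d\ge2$, consider the nonlinear Fokker--Planck equation
\begin{equation}\label{pde}
\partial_tu_t=\Delta u_t+\nabla\cdot\big(u_t(F+K*u_t)\big),
\end{equation}
where $F$ is Lipschitz and contractive. Its particle approximation in the
moderate regime of Oelschl\"ager \cite{Oel} is
\begin{equation}\label{ips}
\dd X^i_t=-F(X^i_t)\,\dd t-\frac1N\sum_{j\ne i}K*V^N(X^i_t-X^j_t)\,\dd t
+\sqrt2\,\dd W^i_t,\qquad 1\le i\le N,
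\end{equation}
where the $W^i$ are independent Brownian motions and
$V^N=N^{d\alpha}V(N^\alpha\cdot)$ is a mollifier. Cazacu, Richard and
Toma\v{s}evi\'c \cite{CRT} proved that \eqref{ips} stays close to \eqref{pde}
for all times if $K$ is small in $L^k$ for some $k>d$, with no structural
condition on $K$. The condition $k>d$ excludes the Coulomb, Keller--Segel and
Biot--Savart kernels, and every singularity $|x|^{-s-1}$ with $s\ge0$. We call
such a singularity \emph{supercritical} when $s>0$.

\medskip
We prove the following.
\begin{enumerate}[label=(\alph*)]
\item Let $|K(x)|\lesssim|x|^{-s-1}$ near the origin, with $0<s<d-1$, and let
$\alpha<1/s$. Suppose that $u_t$ converges to an exponentially stable
equilibrium, which is the case for small $K$. Then, with high probability, a
smoothed empirical measure stays within $N^{-\gamma}$ of $u_t$ in
$L^1\cap L^\infty$ for all
\[
t\le\exp\big(N^{1-\alpha s-\eps}\big).
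\]
Neither $K$ nor $F$ needs to be a gradient. See Theorem~\ref{thm:long}.

\item Let $F$ be a gradient, let $K=-\nabla w$ with $w(x)\sim\theta|x|^{-s}$
attractive, and let $\alpha<1/(2s)$. If the equilibrium is non-degenerate, the
time $\tau$ at which the approximation breaks down satisfies
\begin{equation}\label{law}
\log\tau\sim\Gamma_N:=\frac{\alpha^2(d-s)^2}{2\theta\int|y|^{-s}V(y)\,\dd y}\;
N^{1-\alpha s}\log^2N
\end{equation}
in probability. The same holds for the time at which nearly all particles
gather in a ball of radius $N^{-\alpha}\log N$. See Theorem~\ref{thm:sharp}.
\end{enumerate}
Thus the exponent $1-\alpha s$ in (a) is optimal when $\alpha<1/(2s)$. Moreover,
the uniform-in-time theorem of \cite{CRT} does not extend to any $k<d$, however
small the kernel (Corollary~\ref{cor}).

The breakdown is not caused by an instability of \eqref{pde}, whose solution is
smooth and at rest by then. Put $\ell=N^{-\alpha}$, $a=w*V^N(0)$, $m=N/a$ and
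$L=(d-s)\log(1/\ell)$. Gathering $n$ particles in a ball of radius $\ell$ gains
an energy $n^2/(2m)$. When $n$ is comparable to $m$, up to logarithms, it costs
an entropy of about $nL$. The barrier is therefore
$\max_n\{nL-n^2/(2m)\}=mL^2/2$, which is \eqref{law}. The critical droplet holds
a vanishing fraction of the particles. This is why $\Gamma_N$ depends on the
mollifier, and not on the confinement or on the initial law.

\medskip
We now compare these results with earlier ones. For moderate interactions with
Coulomb or Riesz singularities, quantitative propagation of chaos is due to
Olivera, Richard and Toma\v{s}evi\'c \cite{ORT}; see also Chen, Holzinger and
J\"ungel \cite{CHJ} and Carrillo, Guo and Holzinger \cite{CGH}. These works
concern bounded time intervals and sufficiently small $\alpha$. Uniform-in-time
results for more singular kernels than those of \cite{CRT} use a structure that
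prevents collapse: a divergence-free kernel \cite{GBM}, a repulsive one
\cite{RS}, or a weak logarithmic attraction \cite{CRS}.

For regular kernels, a stable equilibrium retains the particles for a time
$e^{cN}$. This goes back to Dawson and G\"artner \cite{DG}. Recent versions are
due to Monmarch\'e \cite{Mon} and, for smooth bounded kernels without gradient
structure, to Chan-ashing and Cormier \cite{CC}. For self-gravitating Brownian
particles, Chavanis \cite{Cha} predicted a lifetime $e^{cN}$ from the saddle
point of the mean-field free energy. Formula \eqref{law} shows that, with a
softening length $N^{-\alpha}$, a much cheaper route to collapse exists. It is
closer to nucleation in short-range systems \cite{BdH}. We know of no earlier
determination of the lifetime of the mean-field approximation for a
supercritical kernel.

\paragraph{Organisation of the paper.}
Section~\ref{sec:main} states the results and outlines the proofs.
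Sections~\ref{sec:pde} and~\ref{sec:mild} treat the mild formulations of
\eqref{pde} and \eqref{ips}, and Section~\ref{sec:long} proves
Theorem~\ref{thm:long}. Section~\ref{sec:gibbs} describes the Gibbs measure.
The two bounds of Theorem~\ref{thm:sharp} are proved in Sections~\ref{sec:lower}
and~\ref{sec:upper}, and Corollary~\ref{cor} in Section~\ref{sec:cor}. The
appendix verifies the stability assumptions for small kernels.

\section{Main results}\label{sec:main}

\subsection{Notations and definitions}

\begin{itemize}
\item $B_r$ is the ball of radius $r$ centred at $0$. The constants $C,c>0$ do
not depend on $N$, and all statements are for $N$ large.
\item $V$ and $\chi$ are smooth probability densities supported in $B_1$, and
$\chi$ is radial. We write $\ell=N^{-\alpha}$ and $\chi_R=R^{-d}\chi(\cdot/R)$.
\item $\mu_t=\frac1N\sum_i\delta_{X^i_t}$ is the empirical measure of
\eqref{ips}.
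\item $\|f\|_*=\|f\|_{L^1}+\|f\|_{L^\infty}$, $[f]$ is the $\frac12$-H\"older
seminorm, and $\mm(\mu)=\int(1+|x|^2)^{1/2}\mu(\dd x)$.
\item $\dist(\mu,\nu)$ is the supremum of $\langle\mu-\nu,f\rangle$ over
$1$-Lipschitz functions bounded by $1$.
\item $H(\nu|\nu')$ is the relative entropy. For every event $A$,
\begin{equation}\label{entropy}
\nu(A)\log\big(1/\nu'(A)\big)\le H(\nu|\nu')+\log2 .
\end{equation}
\item A \emph{solution} of \eqref{pde} is a weakly continuous family of
uniformly bounded probability densities, with finite first moment, which
satisfies \eqref{pde} in the sense of distributions.
\end{itemize}

\subsection{Lifetime of propagation of chaos}

\begin{assumption}\label{ass:forces}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $F$ is Lipschitz and $(F(x)-F(y))\cdot(x-y)\ge\lambda|x-y|^2$ for some
$\lambda>0$.
\item $K=K_0+K_1$, where $K_1$ is bounded and Lipschitz, $K_0$ is supported in
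$B_1$, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $|K_0(x)|\le C|x|^{-s-1}$ with $0<s<d-1$;
\item $K_0\in L^k$ with $1\le k<d$, and $s=d-k$. For $k=1$, $K_0$ may be any
finite vector measure.
\end{enumerate}
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:stable}
The variables $X^i_0$ are i.i.d.\ with a density $u_0$ which has a finite second
moment and satisfies $[u_0]<\infty$. There are a stationary solution $u_\infty$
and constants $\Lambda,\delta_0,c>0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $u_0$ launches a global solution $u$, bounded by $\Lambda$, with
$\|u_t-u_\infty\|_*\le Ce^{-ct}$;
\item for every $P$, each probability density $v_0$ with
$\|v_0-u_\infty\|_*\le\delta_0$ and $\mm(v_0)\le P$ launches a global solution
$v$, bounded by $\Lambda$, with $\|v_t-u_\infty\|_*\le C_Pe^{-ct}$.
\end{enumerate}
\end{assumption}

This assumption concerns only the limit equation, and it allows other
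equilibria. It holds for small kernels.

\begin{proposition}\label{prop:small}
Suppose Assumption~\ref{ass:forces} holds, and let $u_0$ be a probability
density with a finite second moment and $[u_0]<\infty$. Then (i) and (ii) of
Assumption~\ref{ass:stable} hold if $|K_0|(\R^d)+\|K_1\|_{L^\infty}$ is smaller
than a constant depending on $d$, $F$ and $\|u_0\|_{L^\infty}$.
\end{proposition}

\begin{theorem}\label{thm:long}
Suppose that Assumptions~\ref{ass:forces} and~\ref{ass:stable} hold and that
$0<\alpha<1/s$. Fix $0<\eta<\min\{\frac{1-\alpha s}2,\alpha(d-s)\}$ and set
\[
R=N^{-(\alpha s+\eta)/d},\qquad \rho_t=\chi_R*\mu_t,\qquad
T_N=\exp\big(N^{1-\alpha s-2\eta}\big).
\]
There is $\gamma>0$ such that
\[
\PP\Big(\sup_{t\le T_N}\|\rho_t-u_t\|_*>N^{-\gamma}\Big)\le\frac CN .
\]
Consequently, for every fixed $n$,
$\sup_{t\le T_N}\dist\big(\mathrm{Law}(X^1_t,\dots,X^n_t),u_t^{\otimes n}\big)
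\le C_nN^{-\gamma}$.
\end{theorem}

We now turn to attractive kernels.

\begin{assumption}\label{ass:attr}
$F=\nabla U$ and $K=-\nabla w$, where, for some $0<s<d-1$ and $\theta>0$:
\begin{enumerate}[label=(\roman*)]
\item $w\ge0$ is $C^2$ off the origin, $|\nabla^jw(x)|\le C|x|^{-s-j}$ for
$j\le2$, and $w(x)\sim\theta|x|^{-s}$ as $x\to0$;
\item $\widehat w$ is continuous off the origin,
$0<\widehat w(\xi)\le C|\xi|^{s-d}$, and $\widehat V\ge0$;
\item there is $\beta<1$ such that, whenever $\int fu_\infty=0$,
\[
\iint w(x-y)\,(fu_\infty)(x)\,(fu_\infty)(y)\,\dd x\,\dd y\le\beta\int f^2u_\infty .
\]
\end{enumerate}
\end{assumption}

Item (i) implies Assumption~\ref{ass:forces}(ii)(a). Item (iii) says that the
Hessian of the free energy at $u_\infty$ is coercive. For $\delta>0$, define the
breakdown time and the collapse time by
\[
\tau_{\rm br}=\inf\{t:\dist(\mu_t,u_t)\ge\delta\},\qquad
\tau_{\rm col}=\inf\Big\{t:\sup_y\mu_t\big(y+B_{\ell\log N}\big)\ge1-\delta\Big\}.
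\]

\begin{theorem}\label{thm:sharp}
Suppose that Assumptions~\ref{ass:forces}, \ref{ass:stable} and~\ref{ass:attr}
hold and that $0<\alpha<1/(2s)$. Let $\Gamma_N$ be given by \eqref{law}. For
every sufficiently small $\delta>0$,
\[
\frac{\log\tau_{\rm br}}{\Gamma_N}\longrightarrow1
\qquad\text{and}\qquad
\frac{\log\tau_{\rm col}}{\Gamma_N}\longrightarrow1
\qquad\text{in probability.}
\]
\end{theorem}

\begin{example}[Riesz and Bessel potentials]\label{ex}
Let $w=\theta|x|^{-s}$, or let $\widehat w$ be a positive multiple of
$(1+|\xi|^2)^{(s-d)/2}$. Take $V=V_0*V_0$ with $V_0$ even. For small $\theta$,
the conditions on $w$ and on the limit equation all hold (see the appendix). For
the Keller--Segel, or Smoluchowski--Poisson, system in $\R^3$ we have $s=1$.
Then, for every $\alpha<\frac12$,
\[
\log\tau_{\rm br}\sim\frac{2\alpha^2}{\theta\int|y|^{-1}V(y)\,\dd y}\,
N^{1-\alpha}\log^2N .
\]
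\end{example}

\begin{corollary}\label{cor}
Let $1\le k<d$, let $F$ be a gradient satisfying
Assumption~\ref{ass:forces}(i), let $\widehat V\ge0$, and let $u_0$ be as in
Proposition~\ref{prop:small}. There are kernels $K$ of arbitrarily small
$L^k(\R^d)$ norm for which Assumptions~\ref{ass:forces} and~\ref{ass:stable}
hold and, for every $\alpha>0$,
\[
\liminf_{N\to\infty}\ \lim_{t\to\infty}\
\dist\big(\mathrm{Law}(X^1_t,X^2_t),u_t^{\otimes2}\big)>0 .
\]
\end{corollary}

\begin{remark}
The exponent $\gamma$ is not optimised, and we do not claim that $s=d-k$ is the
best exponent for general $L^k$ kernels. The validity of \eqref{law} for
$\frac1{2s}\le\alpha<\frac1s$ is left open. When $s\le d/2$,
Theorem~\ref{thm:sharp} already covers the moderate regime $\alpha<1/d$.
\end{remark}

\begin{remark}
The system of \cite{CRT} includes the term $j=i$ in \eqref{ips}. This term
vanishes when $K$ is odd and $V$ is even, as in Theorem~\ref{thm:sharp} and
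Corollary~\ref{cor}. In general it is a constant drift of size
$O(N^{d\alpha-1})$. If $\alpha<1/d$, it can be added to the error in
\eqref{split}, and Theorem~\ref{thm:long} is unchanged.
\end{remark}

\subsection{Scheme of the proofs}

Theorem~\ref{thm:long} starts from the mild formulation of a smoothed empirical
measure, as in \cite{FLO,ORT,CRT}. Here we smooth at a scale $R\gg\ell$, chosen
so that a ball of radius $R$ holds somewhat fewer particles than a critical
droplet. A bound on $\rho_t$ does not control the drift pointwise. It does
control the drift after integration in time, which we see by applying It\^o's
formula to a two-particle corrector. This is a form of the It\^o--Tanaka trick,
used for locally interacting particles in \cite{HR,FH}. All martingales then
have bracket $O(1/(NR^d))$, and this sets the time scale.

For the lower bound in Theorem~\ref{thm:sharp}, we define a well with the
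Hessian of the free energy. The Sobolev inequality shows that the free energy is
nearly quadratic in this well up to height $\Gamma_N$. Gaussian smoothing, as in
the PAC-Bayesian method \cite{Cat}, transfers this to the $N$-particle measure.
Theorem~\ref{thm:long} gives the system enough time to reach the bottom of the
well.

For the upper bound, we estimate a Dirichlet eigenvalue by the method of random
paths \cite{Sin}. Our paths grow a droplet one particle at a time. Both bounds
use the Hubbard--Stratonovich representation of the Gibbs measure, applied to
functional inequalities in \cite{BB}.

\section{Mild formulation and regularity of the limit equation}\label{sec:pde}

Fix $R,t\in(0,1]$ and $x\in\R^d$. Let $\xi$ solve $\dot\xi_r=-F(\xi_r)$ with
$\xi_t=x$, and let $p_r$ be the kernel of $e^{r\Delta}$. For $r\in[0,t]$, set
$h=(t-r+R^2)^{1/2}$ and
\[
\varphi_r(y)=(p_{t-r}*\chi_R)(y-\xi_r),\qquad
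G_r(y)=h^{-d}\Big(1+\frac{|y-\xi_r|^2}{h^2}\Big)^{-d},\qquad
\varpi_r=\frac{G_r}h .
\]
We add a superscript $x$ when needed. With
$\mathcal L=\partial_r+\Delta-F\cdot\nabla$, we have
\[
\mathcal L\varphi=\Theta:=(F(\xi_r)-F)\cdot\nabla\varphi .
\]
Since $F$ is Lipschitz, differentiation gives
\begin{gather}
|\varphi|+h|\nabla\varphi|+h^2|\nabla^2\varphi|+|\Theta|+h|\nabla\Theta|\le CG,
\label{test1}\\
|f|+h|\nabla f|+h^2|\mathcal Lf|\le C\varpi
\quad\text{for }f\in\{\varpi,\partial_1\varphi,\dots,\partial_d\varphi\}.
\label{test2}
\end{gather}
The map $x\mapsto\xi_r^x$ is uniformly bi-Lipschitz, and
$|\xi^x_r-\xi^{x-z}_r-z|\le C|z|(t-r)$. Hence $\int G\,\dd y\le C$,
$\int G^x(y)\,\dd x\le C$, and
\begin{equation}\label{shift}
G(y')\le CG(y)\ \text{ if }|y-y'|\le h,\qquad
G^x(y+z)\le CG^{x-z}(y)\ \text{ if }|z|\le4 .
\end{equation}

\begin{lemma}\label{lem:pde}
Let $v$ be a solution bounded by $\Lambda$. For $t\in(0,1]$,
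\begin{equation}\label{mildv}
\chi_R*v_t(x)=\langle v_0,\varphi_0\rangle
+\int_0^t\langle v_r,\Theta_r-(K*v_r)\cdot\nabla\varphi_r\rangle\,\dd r,
\end{equation}
and $[v_t]\le C\min\{t^{-1/4},1+[v_0]\}$. Moreover $\mm(v_t)\le\mm(v_0)+C$ for
all $t\ge0$.
\end{lemma}

\begin{proof}
Testing \eqref{pde} against $\varphi$ gives \eqref{mildv}. The drift $K*v$ is
bounded. The $L^1$ norms of $\varphi^x-\varphi^{x'}$, $\Theta^x-\Theta^{x'}$ and
$h\nabla(\varphi^x-\varphi^{x'})$ are at most $C(|x-x'|/h)^{1/2}$, and
$h^{-3/2}$ is integrable in $r$. The first term of \eqref{mildv} equals
$p_t*\chi_R*v_0(\xi_0)$. Letting $R\to0$ gives the H\"older bounds. Finally,
contractivity gives $\frac{\dd}{\dd t}\mm(v_t)\le-\lambda\mm(v_t)+C$.
\end{proof}

\section{Comparison of the microscopic and macroscopic mild formulations}
\label{sec:mild}

In this section $\eta$, $R$ and $\rho_t$ are as in Theorem~\ref{thm:long}, and
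the initial configuration is deterministic. The numbers $R$, $\ell/R$,
$1/(NR^d)$ and $R^d\ell^{-s}=N^{-\eta}$ are negative powers of $N$. The exponent
$\gamma>0$ may decrease from line to line. We write $K_0^N=K_0*V^N$ and
\[
b_i=\frac1N\sum_{j\ne i}K*V^N(X^i-X^j),\qquad
B_i=\frac1N\sum_{j\ne i}|K_0^N|(X^i-X^j),
\]
so that $|b_i|\le B_i+C$. For every $f\ge0$, Fubini's theorem gives
\begin{equation}\label{coarse}
\int f\,\dd\mu_t\le\|\rho_t\|_{L^\infty}\int\sup_{y+B_R}f\ \dd y .
\end{equation}

\subsection{Size of the corrector}

Let $\mathsf n_R(y)=|y|^{1-d}\mathbf 1_{|y|\le R}$,
$\Psi_0=|K_0^N|*\mathsf n_R$ and $\Psi(x)=\sup_{x+B_R}\Psi_0$. The function
$\Psi$ is supported in $B_4$.

\begin{lemma}\label{lem:omega}
$\omega:=\int\Psi\le CN^{-\gamma}$.
\end{lemma}

\begin{proof}
In case (a) of Assumption~\ref{ass:forces},
$|K_0^N(x)|\le C(|x|+\ell)^{-s-1}$. By rearrangement, $\Psi\le C\ell^{-s}$
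everywhere. For $|x|\ge3R$ we have $\Psi(x)\le CR|x|^{-s-1}$. Hence
$\omega\le C(R^d\ell^{-s}+R)$.

In case (b), $V^N*\mathsf n_R\le C(|y|+\ell)^{1-d}\mathbf 1_{|y|\le2R}$, whose
norm in $L^{k/(k-1)}$ is at most $C\ell^{1-d/k}$. Therefore
$\Psi(x)\le C\ell^{1-d/k}\|K_0\|_{L^k(x+B_{3R})}$, the last norm being the total
variation if $K_0$ is a measure. H\"older's inequality on $B_4$ gives
$\omega\le C(R^d\ell^{k-d})^{1/k}=CN^{-\eta/k}$.
\end{proof}

\subsection{An approximate mild equation}

Fix $\Lambda'>0$. Let $\tau$ be the first time at which
$\|\rho_t\|_{L^\infty}\ge\Lambda'$ or $\max_i|X^i_t|\ge N^2$, and put
$\mathsf p_N=\exp(-N^{1-\alpha s-7\eta/4})$.

\begin{proposition}\label{prop:mild}
Outside an event of probability at most $\mathsf p_N$, for all
$0<t\le1\wedge\tau$ and all $x\in\R^d$,
\begin{gather}
\Big|\rho_t(x)-\langle\mu_0,\varphi_0\rangle
-\int_0^t\langle\mu_r,\Theta_r-(K*\rho_r)\cdot\nabla\varphi_r\rangle\,\dd r\Big|
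\le CN^{-\gamma},\label{mildrho}\\
\mm(\mu_t)\le e^{-\lambda t}\mm(\mu_0)+C_1 .\label{moment}
\end{gather}
The constants depend on $\Lambda'$, but not on the initial configuration.
\end{proposition}

\begin{proof}
\textbf{Step 1: the corrector.}
Since $\chi$ is radial, the equation $-\Delta g_R=\delta_0-\chi_R$ has a
solution which vanishes outside $B_R$ and satisfies
$|\nabla g_R|+|g_R|/R\le C\mathsf n_R$. Let $S$ be either $|K_0^N|$ or a
component of $K_0^N$, and put $\psi=S*g_R$. As $S$ is Lipschitz, $\psi$ is
$C^2$, and
\[
-\Delta\psi=S-S*\chi_R,\qquad|\nabla\psi|+|\psi|/R\le C\Psi_0 .
\]
Let $f$ be one of the functions in \eqref{test2}, and set
\[
D^S_i=\frac1N\sum_{j\ne i}(S-S*\chi_R)(X^i-X^j),\qquad
A_r=\frac1{N^2}\sum_{i\ne j}f_r(X^i_r)\psi(X^i_r-X^j_r).
\]
Evaluating $f$ at $X^i$ and $\psi$ at $X^i-X^j$, It\^o's formula reads
\begin{align}
\frac2N\sum_i\int_0^tfD_i^S\,\dd r
=A_0-A_t+M_t+\frac1{N^2}\sum_{i\ne j}\int_0^t\Big[&\psi\mathcal Lf
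+2\nabla f\cdot\nabla\psi-f\nabla\psi\cdot\big(F(X^i)-F(X^j)\big)\nonumber\\
&-b_i\cdot(\psi\nabla f+f\nabla\psi)+f\,b_j\cdot\nabla\psi\Big]\dd r,\label{ito}
\end{align}
where $M$ is a martingale. Before time $\tau$, \eqref{coarse} and \eqref{shift}
give
\begin{gather*}
\langle\mu,\varpi\rangle\le\frac Ch,\qquad\Psi_0*\mu\le C\omega,\\
\int\varpi^x(y')\Psi_0(y'-y)\,\mu(\dd y')\le C\widetilde\varpi(y),
\qquad\text{where }\widetilde\varpi(y)=\int\Psi(z)\varpi^{x-z}(y)\,\dd z .
\end{gather*}
Define
\[
J_t(x)=\int_0^t\frac1N\sum_i\varpi_r^x(X^i)B_i\,\dd r,\qquad
J_t^*=\sup_xJ_t(x)<\infty .
\]
We estimate the right side of \eqref{ito} using \eqref{test2} and $R\le h$.
First, $|A|\le C\omega$. The difference $F(X^i)-F(X^j)$ is bounded on the
support of $\psi$, so the first three terms in the bracket contribute at most
$C\omega\int_0^th^{-2}\,\dd r\le C\omega\log N$. The term containing $b_i$
contributes at most $C\omega(1+J_t(x))$. The term containing $b_j$ contributes
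at most $C\int\Psi(z)(1+J_t(x-z))\,\dd z$. Thus
\begin{equation}\label{corr}
\Big|\frac1N\sum_i\int_0^tf(X^i)D^S_i\,\dd r\Big|
\le C\omega(\log N+J^*_t)+|M_t| .
\end{equation}

\textbf{Step 2: the martingales.}
We have $M_t=\frac{\sqrt2}N\sum_i\int_0^t Z_i\cdot\dd W^i$ with
$|Z_i|\le C(\omega\varpi+\widetilde\varpi)(X^i)$. Since
$\varpi\le h^{-d-1}$, its bracket at time $t\wedge\tau$ is at most
\[
\frac CN\int_0^th^{-d-2}\,\dd r\le\frac C{NR^d}.
\]
The same bound holds for
$M'_t=\frac{\sqrt2}N\sum_i\int_0^t\nabla\varphi_r(X^i)\cdot\dd W^i$.

These martingales depend on the parameters $(t,x)$. Let $Y(t,x)$ be any of them,
evaluated at time $t\wedge\tau$. It is sub-Gaussian with variance $C/(NR^d)$.
The particles stay in $B_{N^2}$, the weight $G$ decays, and
$|\partial_t\xi|\le C(1+|x|)$. Hence $Y(t,x)$ is also sub-Gaussian with variance
$N^C(1+|x|)^{-2}$, and for $|x-x'|\le1$ the increment $Y(t,x)-Y(t',x')$ is
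sub-Gaussian with variance $N^C(1+|x|)^{-2}(|t-t'|+|x-x'|)$. Take a union bound
over a grid of mesh $N^{-C'}$ in $[0,1]\times B_{N^{C'}}$, with $C'$ large.
Apply Dudley's chaining inequality on each cell of this grid and on each unit
cube outside it. For a continuous version of $Y$, we obtain
\[
\PP\Big(\sup_{t,x}|Y(t,x)|>N^{-\eta/4}\Big)
\le N^C\exp\big(-cN^{1-\alpha s-3\eta/2}\big).
\]
We discard these finitely many events. By continuity, the It\^o identities hold
for all $(t,x)$ simultaneously.

\textbf{Step 3: the mild equation.}
Take $f=\varpi$ and $S=|K_0^N|$. Then $D_i^S\ge B_i-S*\rho(X^i)\ge B_i-C$, and
\eqref{corr} gives $J_t^*\le C+C\omega J^*_t$. By Lemma~\ref{lem:omega},
$J_t^*\le C$. The right side of \eqref{corr} is therefore at most
$CN^{-\gamma}$.

Let $D_i$ be the vector formed by the $D_i^S$ when $S$ runs over the components
of $K_0^N$. We have $|K_0^N*\chi_R|\le CR^{-d}$, and $|\nabla\rho|\le C/R$ by
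\eqref{coarse}. Since $K_1$ is bounded and Lipschitz,
\begin{equation}\label{split}
b_i=K*\rho(X^i)+D_i+O\Big(\frac\ell R+\frac1{NR^d}+R\Big).
\end{equation}
It\^o's formula also gives
\[
\rho_t(x)=\langle\mu_0,\varphi_0\rangle+\int_0^t\langle\mu_r,\Theta_r\rangle\,\dd r
-\frac1N\sum_i\int_0^tb_i\cdot\nabla\varphi_r(X^i)\,\dd r+M'_t .
\]
Inserting \eqref{split}, and using \eqref{corr} with $f$ equal to the components
of $\nabla\varphi$, proves \eqref{mildrho}.

\textbf{Step 4: the first moment.}
Use \eqref{ito} with $f=1$ and $S=|K_0^N|$. Both $\int\Psi_0(y-z)\mu(\dd y)$ and
$\int\Psi_0(y-z)\mu(\dd z)$ are at most $C\omega$. So
$\bar J_t=\int_0^t\frac1N\sum_iB_i\,\dd r$ satisfies
$\bar J_t\le C+C\omega\bar J_t+|M_t|$. Contractivity gives
\[
\mm(\mu_t)\le e^{-\lambda t}\mm(\mu_0)+C+\bar J_t+|M''_t|
\]
for another martingale $M''$. Here $M$ and $M''$ have brackets at most $C/N$.
They are bounded by $1$ outside an event of probability $4e^{-cN}$, and
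\eqref{moment} follows.
\end{proof}

\subsection{Comparison over a unit time interval}

\begin{proposition}\label{prop:step}
Let $v$ be a solution on $[0,1]$ bounded by $\Lambda$. Suppose that
$\mm(v_0)\le P$, $\mm(\mu_0)\le P$ and $\|\rho_0-v_0\|_*\le1/\log N$. With
probability at least $1-\mathsf p_N$, the bound \eqref{moment} holds on $[0,1]$
with $C_1$ independent of $P$, and
\begin{equation}\label{step}
\|\rho_t-v_t\|_*\le C_2\big(\|\rho_0-v_0\|_*+N^{-\gamma}\big)
\end{equation}
at $t=1$. If $[v_0]<\infty$, then \eqref{step} holds for all $t\in[0,1]$, with
$C_2$ also depending on $[v_0]$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:mild} with $\Lambda'=2\Lambda+3$, and let
$t\le1\wedge\tau$. Put $e=\rho-v$ and $\Sigma=\Theta-(K*v)\cdot\nabla\varphi$.
Let $o_t=1\wedge(R^2/t)^{1/4}$ in general, and $o_t=R^{1/2}$ in the H\"older
case. Subtracting \eqref{mildv} from \eqref{mildrho} gives
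\begin{align}
\rho_t(x)-\chi_R*v_t(x)={}&p_t*(\rho_0-\chi_R*v_0)(\xi_0)+O(N^{-\gamma})\nonumber\\
&+\int_0^t\Big(\langle e_r,\Sigma_r\rangle
-\langle\mu_r,(K*e_r)\cdot\nabla\varphi_r\rangle
+\langle\mu_r,\Sigma_r-\chi_R*\Sigma_r\rangle\Big)\dd r .\label{diff}
\end{align}
By \eqref{test1} and Lemma~\ref{lem:pde},
$|\Sigma-\chi_R*\Sigma|\le C\varpi\,(R/h+o_r)$. The last term in the integral
thus contributes at most $CR^{1/2}$. The first two terms are bounded by
\[
C\langle|e_r|,\varpi_r\rangle+C\|e_r\|_*\langle\mu_r,\varpi_r\rangle .
\]
As a function of $x$, their time integral has $\|\cdot\|_*$ norm at most $CI_t$,
where $I_t=\int_0^t(t-r)^{-1/2}\|e_r\|_*\,\dd r$. Moreover,
\[
|\chi_R*v_t-v_t|+|p_t*(v_0-\chi_R*v_0)|\le Co_t .
\]
We use \eqref{diff} for the sup norm and for the $L^1$ norm on $B_A$, $A\ge1$.
Outside $B_A$ we use the bounds on $\mm(\mu_t)$ and $\mm(v_t)$. This yields
\[
\|e_t\|_*\le C\|e_0\|_*+CI_t+CA^d(o_t+N^{-\gamma})+C/A .
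\]
Choose for $A$ a small power of $N$. Since
$\int_0^t(t-r)^{-1/2}o_r\,\dd r\le CR^{1/2}$, the singular Gr\"onwall lemma
\cite[Lemma 7.1.1]{Henry} gives $I_t\le C(\|e_0\|_*+N^{-\gamma})$.

Returning to \eqref{diff}, we find
$\|\rho_t\|_{L^\infty}\le2\Lambda+1+o(1)<\Lambda'$. Also
$\max_i|X_t^i|\le N\mm(\mu_t)<N^2$. Hence $\tau>1$, and \eqref{step} follows.
\end{proof}

\section{Propagation of chaos up to stretched exponential times: proof of
Theorem~\ref{thm:long}}\label{sec:long}

Call an initial configuration \emph{admissible} if $\mm(\mu_0)\le\mm(u_0)+1$ and
$\|\rho_0-u_0\|_*\le N^{-\gamma}$. For $\gamma$ small, an i.i.d.\ sample is
admissible with probability at least $1-C/N$. Indeed, the moment bound follows
from Chebyshev's inequality, and it places all particles in $B_{CN}$. Bernstein's
inequality on a polynomial grid then gives
$\|\rho_0-\chi_R*u_0\|_{L^\infty}\le CN^{-\gamma}$, while
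$|\chi_R*u_0-u_0|\le CR^{1/2}$. The $L^1$ bound follows from the sup bound and
the moments, as in the last proof.

We show that, from any admissible configuration and for some $\gamma'>0$,
\begin{equation}\label{quenched}
\PP\Big(\sup_{t\le T_N}\|\rho_t-u_t\|_*>N^{-\gamma'}\Big)\le1/T_N .
\end{equation}
Iterating \eqref{moment} keeps $\mm(\mu_n)$ below a constant at integer times
$n$. By Lemma~\ref{lem:pde}, the solutions used below have uniformly bounded
moments, and uniformly bounded H\"older seminorms after one unit of time. We can
therefore fix $P$, and then $C_2\ge2$, once and for all. Let
$T_0=\lfloor\gamma\log N/(8\log C_2)\rfloor$, so that
$C_2^{2T_0}\le N^{\gamma/4}$.

Apply Proposition~\ref{prop:step} $2T_0$ times with $v=u$, using the Markov
property. This gives $\|\rho_t-u_t\|_*\le N^{-\gamma/2}$ on $[0,2T_0]$, and in
particular $\|\rho_{T_0}-u_\infty\|_*\le\delta_0$.

Now suppose that $\|\rho_{nT_0}-u_\infty\|_*\le\delta_0$ for some $n\ge1$. Let
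$v$ be the solution launched by $\rho_{nT_0}$ in
Assumption~\ref{ass:stable}(ii). Another $2T_0$ applications of
Proposition~\ref{prop:step} give
\[
\|\rho_t-u_\infty\|_*\le N^{-\gamma/2}+Ce^{-cT_0},\qquad
(n+1)T_0\le t\le(n+2)T_0 .
\]
This continues the induction. Since $\|u_t-u_\infty\|_*\le Ce^{-cT_0}$ for
$t\ge T_0$, and $e^{-cT_0}$ is a negative power of $N$ up to a constant, we get
the required bound on $[0,T_N]$. We used Proposition~\ref{prop:step} at most
$3T_N$ times, and $3T_N\mathsf p_N\le1/T_N$. This proves \eqref{quenched}.

For the marginals, note that $\dist(\mu_t,u_t)\le R+\|\rho_t-u_t\|_*$. By
exchangeability, the law of $n$ particles is within $n^2/N$ of
$\E\mu_t^{\otimes n}$ in total variation. \qed

\section{The Gibbs measure of the particle system}\label{sec:gibbs}

In Sections~\ref{sec:gibbs}--\ref{sec:upper} the hypotheses of
Theorem~\ref{thm:sharp} are in force. Set
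\[
w_N=w*V^N,\quad a=w_N(0),\quad m=\frac Na,\quad L=(d-s)\log\frac1\ell,\quad
\Gamma=\frac{mL^2}2 .
\]
Then $a\sim\theta\ell^{-s}\int|y|^{-s}V(y)\,\dd y$, so $\Gamma\sim\Gamma_N$. The
function $w_N$ is positive definite, and
\[
0\le w_N(y)\le\min\{a,\,C(|y|+\ell)^{-s}\},\qquad|\nabla w_N|\le Ca/\ell .
\]
The condition $\alpha<1/(2s)$ means that $a\ll\sqrt N\ll m$, with gaps that are
powers of $N$.

Let $(\mathcal H,\|\cdot\|)$ be the Hilbert space with reproducing kernel
$w_N(x-y)$. For a signed measure $\nu$ we write
\[
\|\nu\|^2=\|w_N*\nu\|^2=\iint w_N(x-y)\,\nu(\dd x)\,\nu(\dd y)
=\sup_{\|\phi\|\le1}\langle\nu,\phi\rangle^2 .
\]
Since $\widehat{w_N}\le C|\xi|^{s-d}$, the Sobolev embedding of
$\dot H^{(d-s)/2}$ gives
\begin{equation}\label{sobolev}
\|\phi\|_{L^q}\le C\|\phi\|,\qquad q=2d/s>2 .
\end{equation}
For a function $\Phi$, put $u_\Phi=e^{\Phi-U}/\int e^{\Phi-U}$. A diffusion with
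a confining gradient drift has a unique stationary law, so
$u_\infty=u_{w*u_\infty}$.

\begin{lemma}\label{lem:eq}
There is $\bar\Phi=\bar\Phi_N$ such that $\bar u=u_{\bar\Phi}$ satisfies
$\bar\Phi=w_N*\bar u$, and $\bar\Phi\to w*u_\infty$ uniformly. There are
$\beta_1<1$ and $\delta_1\in(0,1)$ such that
\begin{equation}\label{var}
\Var_{u_\Phi}(\phi)\le\beta_1\|\phi\|^2\qquad
\text{for all $\phi\in\mathcal H$, whenever }
\|\Phi-\bar\Phi\|_{L^\infty}\le\delta_1 .
\end{equation}
\end{lemma}

\begin{proof}
The map $\Phi\mapsto w*u_\Phi$ is $C^1$ on $C_0(\R^d)$. Its derivative at
$w*u_\infty$ is $\phi\mapsto w*(fu_\infty)$, where $f=\phi-\int\phi u_\infty$.
This operator is compact by the Arzel\`a--Ascoli theorem. A fixed vector would
satisfy $\int f^2u_\infty\le\beta\int f^2u_\infty$ by
Assumption~\ref{ass:attr}(iii), so $1$ is not an eigenvalue. Since $w_N\to w$ in
$L^1+L^\infty$, the maps $\Phi\mapsto w_N*u_\Phi$ converge in $C^1$ on bounded
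sets. The implicit function theorem gives $\bar\Phi$.

As $0\le\widehat V\le1$, Assumption~\ref{ass:attr}(iii) also holds for $w_N$.
Hence
\[
\Var_{u_\infty}(\phi)=\int\phi fu_\infty\le\|\phi\|\,\|fu_\infty\|
\le\|\phi\|\big(\beta\Var_{u_\infty}(\phi)\big)^{1/2}.
\]
Finally,
$\Var_{u_\Phi}\le\exp(2\|\Phi-w*u_\infty\|_{L^\infty})\Var_{u_\infty}$.
\end{proof}

From now on $x\in(\R^d)^N$ denotes a configuration. We write $\mu_x$ for its
empirical measure, $\Phi_x=w_N*\mu_x$, and
$\phi_x=\Phi_x-\bar\Phi=w_N*(\mu_x-\bar u)$. The process \eqref{ips} is
reversible for the finite measure
\[
\pi(\dd x)=e^{\frac N2\|\phi_x\|^2}\,\bar u^{\otimes N}(\dd x)\ \propto\
\exp\Big(\frac N2\|\mu_x\|^2-\sum_iU(x_i)\Big)\dd x,
\]
with Dirichlet form $\mathcal D(f)=\int|\nabla f|^2\dd\pi$. Note that
$\pi\ge\bar u^{\otimes N}$. Let $\hat\pi$ be the normalisation of $\pi$. We
shall use three facts.

\paragraph{One-particle Poincar\'e inequality.}
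Let $\pi_if$ be the conditional expectation of $f$ given $(x_j)_{j\ne i}$, and
let $\mathcal G(f)=\sum_i(f-\pi_if)^2$. The conditional law of $x_i$ is a
perturbation of $e^{-U}$ by a potential with values in $[0,a]$. The
Bakry--\'Emery criterion and the Holley--Stroock perturbation lemma \cite{BGL}
give
\begin{equation}\label{onesite}
\int\mathcal G(f)\,\dd\pi\le\lambda^{-1}e^{a}\,\mathcal D(f).
\end{equation}

\paragraph{Auxiliary field.}
Let $g$ be a centred Gaussian field on $\R^d$ with covariance $w_N(x-y)/N$. Its
variance at each point is $1/m$. Let $\Pi$ be the joint distribution of
$(x,\Xi)$, where $x$ is distributed according to $\pi$ and $\Xi=\Phi_x+g$. By
the Cameron--Martin formula, the law of $\Phi_x+g$ has density
$\exp(\sum_i\Xi(x_i)-\frac N2\|\mu_x\|^2)$ with respect to that of $g$.
Therefore
\begin{equation}\label{HS}
\text{under $\Pi$ and given $\Xi$, the $x_i$ are i.i.d.\ with density }u_\Xi .
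\end{equation}

\paragraph{Initial entropy.}
If $\nu_t$ is the law of $X_t$ started from an admissible configuration, then
\begin{equation}\label{H1}
H(\nu_1|\hat\pi)\le N^C .
\end{equation}
Indeed, the interaction drift is bounded by $N^C$. The Girsanov density with
respect to the non-interacting system thus has second moment at most $e^{N^C}$.
At time $1$ the non-interacting system has a density bounded by $C^N$. So
$\int\nu_1^2\le e^{N^C}$, and $\int\nu_1\log\nu_1\le N^C$ by Jensen's
inequality. It remains to note that
$-\log(\dd\hat\pi/\dd x)\le\sum_iU(x_i)+N^C$ and $\E\sum_iU(X^i_1)\le N^C$.

\section{Lower bound on the breakdown time}\label{sec:lower}

By \eqref{var}, the quadratic form
$\mathcal Q(\phi)=\|\phi\|^2-\Var_{\bar u}(\phi)$ is at least
$(1-\beta_1)\|\phi\|^2$. For fixed $\kappa\in(0,1)$, define the well
\[
\mathcal S_\kappa=\Big\{x:\ \tfrac N2\mathcal Q(\phi_x)\le\kappa^2\Gamma\Big\}
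=\big\{x:\ \mathcal Q(\phi_x)\le\kappa^2L^2/a\big\}.
\]

\subsection{Height of the well}

\begin{lemma}\label{lem:MT}
Uniformly over $\phi\in\mathcal H$ with $\mathcal Q(\phi)\le\kappa^2L^2/a$,
\[
\log\int e^{\phi-\int\phi\bar u}\,\bar u
\le\tfrac12\Var_{\bar u}(\phi)+o(1)\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $w_y=w_N(\cdot-y)$, so that $\|w_y\|^2=a$. For every $\varrho>0$ we have
$\int w_y^2\bar u\le Ca\varrho^{d-s}+C\varrho^{-2s}$. Thus
$\Var_{\bar u}(w_y)=o(a)$, uniformly in $y$. The reproducing property and the
Cauchy--Schwarz inequality give
\[
|\phi(y)|=|\mathcal Q(\phi,w_y)+\Cov_{\bar u}(\phi,w_y)|
\le(1+o(1))\sqrt{a\mathcal Q(\phi)}\le(\kappa+o(1))L .
\]
Also $\|\phi\|\le CL\ell^{s/2}\to0$. Put $f=\phi-\int\phi\bar u$. By
\eqref{sobolev}, $\|f\|_{L^q(\bar u)}\le C\|\phi\|$ and
$\|f\|_{L^\infty}\le(\kappa+o(1))L$. The quantity $e^f-1-f-f^2/2$ is at most
$C|f|^{q\wedge3}$ where $f\le1$, and at most $e^{\|f\|_{L^\infty}}|f|^q$
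elsewhere. Hence
\[
\int e^f\bar u\le1+\tfrac12\Var_{\bar u}(\phi)+C\|\phi\|^{q\wedge3}
+Ce^{(\kappa+o(1))L}\|\phi\|^q .
\]
Since $s(q-2)/2=d-s$, we have
$\|\phi\|^{q-2}\le CL^{q-2}\ell^{d-s}=CL^{q-2}e^{-L}$. As $\kappa<1$, the last
two terms are $o(1)\|\phi\|^2$.
\end{proof}

\begin{lemma}\label{lem:barrier}
$\displaystyle\int_{\mathcal S_\kappa}e^{\frac N2\mathcal Q(\phi_x)}\,\pi(\dd x)
\le e^{o(\Gamma)}$.
\end{lemma}

\begin{proof}
Let $Y(\phi,x)=\sum_i\phi(x_i)-N\log\int e^\phi\bar u$, so that
$\int e^{Y(\phi,\cdot)}\dd\bar u^{\otimes N}=1$ for every $\phi$. Let $g'$ be a
centred Gaussian field with covariance $\varsigma w_N$, where
$\varsigma=1/(a\sqrt N)$. For $\phi\in\mathcal H$, the law of $\phi+g'$ has
entropy $\|\phi\|^2/(2\varsigma)$ relative to that of $g'$. Using Jensen's
inequality twice, and $\E e^{g'(y)}=e^{\varsigma a/2}$, we get
\[
\log\E e^{Y(g',x)}\ge\E Y(\phi+g',x)-\frac{\|\phi\|^2}{2\varsigma}
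\ge Y(\phi,x)-\frac{N\varsigma a}2-\frac{\|\phi\|^2}{2\varsigma}.
\]
Take $x\in\mathcal S_\kappa$ and $\phi=\phi_x$. The last two terms are then
$O(L^2\sqrt N)=o(\Gamma)$. Since
$\langle\mu_x-\bar u,\phi_x\rangle=\|\phi_x\|^2$ and $N\|\phi_x\|^2\le C\Gamma$,
Lemma~\ref{lem:MT} gives
\[
Y(\phi_x,x)\ge\tfrac N2\|\phi_x\|^2+\tfrac N2\mathcal Q(\phi_x)-o(\Gamma).
\]
Exponentiate and integrate over $\mathcal S_\kappa$ against
$\bar u^{\otimes N}$.
\end{proof}

\subsection{Relaxation to the bottom of the well}

Fix $\eta$ in Theorem~\ref{thm:long} so small that $\alpha s<1-\alpha s-2\eta$.
Then $e^{2a}\le T_N$.

\begin{lemma}\label{lem:relax}
From any admissible configuration, there are a deterministic time
$t_N\in[e^a,e^{2a}]$ and a probability measure $\nu'$ such that
\[
\|\nu_{t_N}-\nu'\|_{TV}=o(1),\qquad H(\nu'|\bar u^{\otimes N})\le Ca,\qquad
N\int\|\phi_x\|^2\,\nu'(\dd x)\le Ca .
\]
\end{lemma}

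\begin{proof}
\textbf{Step 1: near invariance under resampling.}
Let $f_t=\dd\nu_t/\dd\hat\pi$. By \eqref{H1} and entropy dissipation,
$\int_1^\infty\!\int|\nabla\sqrt{f_t}|^2\,\dd\hat\pi\,\dd t\le N^C$. By
\eqref{onesite}, we can choose $t_N\in[e^a,e^{2a}]$ such that $f=f_{t_N}$
satisfies $\int\mathcal G(\sqrt f)\,\dd\hat\pi\le N^Ce^{-a}$. Write
$\nu=\nu_{t_N}$.

Let $\mathsf P$ be the Markov kernel which, given $x$, draws $\Xi=\Phi_x+g$ and
then $x'\sim u_\Xi^{\otimes N}$. By \eqref{HS}, it is reversible for $\hat\pi$.
When $x\sim\hat\pi$, the Efron--Stein inequality, applied conditionally on
$\Xi$, gives
\[
\E\big(\sqrt{f(x)}-\sqrt{f(x')}\big)^2=2\,\E\Var\big(\sqrt f\,\big|\,\Xi\big)
\le2\int\mathcal G(\sqrt f)\,\dd\hat\pi .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{nearinv}
\|\nu\mathsf P-\nu\|_{TV}\le\E|f(x)-f(x')|\le N^Ce^{-a/2}.
\end{equation}

\textbf{Step 2: the potential is near equilibrium.}
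Let $\mathcal O=\{x:\|\phi_x\|_{L^\infty}\le\delta_1\}$. We claim that
$\nu(\mathcal O^c)\le1/T_N$. By \eqref{quenched}, outside an event of that
probability, $\rho_{t_N}$ is bounded and $\dist(\mu_{t_N},\bar u)=o(1)$. Cut
$w_N$ smoothly at a small fixed radius $\varrho$. By \eqref{coarse}, the inner
part contributes at most $C(R^d\ell^{-s}+\varrho^{d-s})$ to $|\phi_x|$. The
outer part is bounded and Lipschitz uniformly in $N$, so it contributes $o(1)$.
The claim follows.

\textbf{Step 3: resampling contracts.}
Write $\mathsf D(u'|u)=\int(u')^2/u-1$. Jensen's inequality gives
$u_{\Phi+\psi}/u_\Phi\le\exp(\psi-\int\psi u_\Phi)$ for any $\Phi$ and $\psi$.
Hence, if $\|\phi\|_{L^\infty}\le1$,
\begin{equation}\label{chi2}
\E\,\mathsf D(u_{\Phi+\phi+g}|u_\Phi)
\le e^{8/m}\int e^{2(\phi-\int\phi u_\Phi)}u_\Phi-1
\le C\big(\Var_{u_\Phi}(\phi)+1/m\big).
\end{equation}
Let $x\in\mathcal O$. For $\psi\in\mathcal H$, \eqref{var} gives
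\[
\int\psi\,(u_{\Phi_x}-\bar u)
=\int_0^1\Cov_{u_{\bar\Phi+r\phi_x}}(\psi,\phi_x)\,\dd r
\le\beta_1\|\psi\|\|\phi_x\|,
\]
so $\|u_{\Phi_x}-\bar u\|\le\beta_1\|\phi_x\|$. By \eqref{var} and duality,
$\|u_\Xi-u_{\Phi_x}\|^2\le\mathsf D(u_\Xi|u_{\Phi_x})$, which has mean at most
$C/m$ by \eqref{chi2}. Given $\Xi$, the difference $\mu_{x'}-u_\Xi$ is centred,
with $\E\|\mu_{x'}-u_\Xi\|^2\le a/N=1/m$. Altogether,
\[
\E\|\phi_{x'}\|^2\le\beta_1\|\phi_x\|^2+C/m,\qquad x\in\mathcal O .
\]
We always have $\|\phi_x\|^2\le2a$. Integrating against $\nu$, and using
\eqref{nearinv} and Step~2, we obtain
\[
\int\|\phi_x\|^2\dd\nu\le\beta_1\int\|\phi_x\|^2\dd\nu+C/m .
\]
Thus $N\int\|\phi_x\|^2\dd\nu\le Ca$.

Take $\nu'=\nu(\cdot\,|\mathcal O)\mathsf P$. The first and third assertions
follow from the above. The measure $\nu'$ is a mixture of the
$u_\Xi^{\otimes N}$. By convexity of the entropy, the bound $H\le\mathsf D$, and
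\eqref{chi2} with $\Phi=\bar\Phi$ and $\phi=\phi_x$, we get
$H(\nu'|\bar u^{\otimes N})\le N\E\,\mathsf D(u_\Xi|\bar u)\le Ca$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:sharp}}

Fix $\eps\in(0,1)$ and $\kappa'<\kappa<1$ with $\kappa'^2>1-\eps$. Let
$T=e^{(1-\eps)\Gamma}$. Let $f$ be a smooth function of
$N\mathcal Q(\phi_x)/\Gamma$, equal to $1$ on $\mathcal S_{\kappa'}$ and to $0$
outside $\mathcal S_\kappa$. Then $|\nabla f|\le N^C$, and
Lemma~\ref{lem:barrier} gives
\[
\mathcal D(f)\le N^C\pi(\mathcal S_\kappa\setminus\mathcal S_{\kappa'})
\le e^{-(\kappa'^2-o(1))\Gamma}.
\]
Under $\pi$, the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} writes
$f(X_t)-f(X_0)$ as half the sum of a forward and a backward martingale
increment. With Doob's inequality, it gives
\[
\int\E_x\sup_{t\le T}|f(X_t)-f(X_0)|^2\,\pi(\dd x)\le CT\mathcal D(f).
\]
Let $E$ be the event that $X_0\in\mathcal S_{\kappa'}$ and that $X$ leaves
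$\mathcal S_\kappa$ before time $T$. Since $\bar u^{\otimes N}\le\pi$, we get
$\PP_{\bar u^{\otimes N}}(E)\le e^{-c\Gamma}$.

As $a=o(\Gamma)$, Lemma~\ref{lem:relax} and \eqref{entropy} give
$\PP_{\nu'}(E)\to0$, and Markov's inequality gives
$\nu'(\mathcal S_{\kappa'})\to1$. Hence, with probability tending to one,
$X_t\in\mathcal S_\kappa$ for all $t\in[t_N,t_N+T]$.

On $\mathcal S_\kappa$ we have $\|\mu_x-\bar u\|\to0$ uniformly. Functions whose
Fourier transform lies in $C_c^\infty(\R^d\setminus\{0\})$ have $\mathcal H$
norms bounded in $N$, and they are dense in $C_0(\R^d)$. So
$\dist(\mu_x,u_\infty)\to0$ uniformly on $\mathcal S_\kappa$. Since
$u_t\to u_\infty$ and $t_N\to\infty$, there is no breakdown during
$[t_N,t_N+T]$. By \eqref{quenched} there is none before $t_N$ either. Thus
$\PP(\tau_{\rm br}\ge e^{(1-\eps)\Gamma})\to1$. \qed

\section{Upper bound on the collapse time}\label{sec:upper}

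Let $\mathcal C=\{x:\sup_y\Phi_x(y)\ge(1-\delta/2)a\}$. Outside
$B_{\ell\log N}$ we have $w_N=o(a)$. So $\tau_{\rm col}$ is at most the hitting
time of $\mathcal C$.

\begin{proposition}\label{prop:eigen}
For every fixed $0<\eps<\min\{\delta,1\}/4$ and every
$f\in C_c^\infty(\mathcal C^c)$,
\[
\int f^2\,\dd\pi\le\exp\Big(\frac{(1+o(1))\Gamma}{(1-2\eps)^2}\Big)\mathcal D(f),
\]
where $o(1)$ does not depend on $f$.
\end{proposition}

\begin{proof}
Constants may depend on $\eps$ and $\delta$. Partition $\R^d$ into cubes $D$ of
side $c\ell$, with centres $y_D$, such that $w_N\ge(1-\eps)a$ on $D-y_D$. Let
$n_D(x)$ be the number of particles of $x$ in $D$.

\textbf{Step 1: choice of a nucleation site.}
Let $x\notin\mathcal C$ and $u=u_{\Phi_x}$. We claim that some cube $D=D(x)$
satisfies $n_D(x)\le CNu(D)$ and one of the conditions
\[
\text{(I)}\quad\Phi_x(y_D)\le\eps a\ \text{ and }\ u(D)\ge c\ell^d,
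\qquad\qquad\text{(II)}\quad u(D)\ge c .
\]
Call $D$ \emph{deep} if $\Phi_x(y_D)>\eps a$. A deep cube has
$\mu_x(y_D+B_{C\ell})\ge\eps/2$, so there are at most $C$ deep cubes. If they
carry $u$-mass at least $\frac14$, one of them satisfies (II), and then
$n_D\le N\le CNu(D)$.

Suppose they do not. Choose a constant $A$ such that $w_N\le\frac12$ outside
$B_A$ and $\int_{B_A^c}e^{1-U}\le\frac12\int e^{-U}$. As $\Phi_x\ge0$, the set
$B_A\cup\{\Phi_x>1\}$ has $u$-mass at least $\frac12$. This set meets at most
$C\ell^{-d}$ cubes. Indeed, $\Phi_x(y)>1$ implies
$(w_N\mathbf 1_{B_A})*\mu_x(y)>\frac12$, and
\[
\sum_D\sup_{y\in D}\,(w_N\mathbf 1_{B_A})(y-z)\le C\ell^{-d}
\qquad\text{for every }z .
\]
Among these cubes, those that are not deep carry $u$-mass at least $\frac14$.
Those with $u(D)<c\ell^d$ carry at most $\frac1{16}$ if $c$ is small. Those with
$n_D>16Nu(D)$ carry at most $\frac1{16}$. So some cube satisfies (I), and the
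claim is proved. We take the first suitable cube in a fixed enumeration.

Put $(p_*,\kappa)=(c\ell^d,1-2\eps)$ in case (I) and $(p_*,\kappa)=(c,\delta/4)$
in case (II). Since $x\notin\mathcal C$, in both cases
\begin{equation}\label{room}
u(D)\ge p_*,\qquad(1-\eps)a-\Phi_x(y_D)\ge\kappa a .
\end{equation}

\textbf{Step 2: a random path.}
Let $n=\lceil m\log^2N\rceil$, so that $n=o(N)$. Draw $\Xi=\Phi_x+g$ and put
$p=u_\Xi(D)$. Draw distinct indices $i_1,\dots,i_n$ uniformly at random. Set
$z^0=x$, and obtain $z^j$ from $z^{j-1}$ by resampling the coordinate $i_j$ from
$u_\Xi(\cdot\,|D)$. Let $\mathcal A$ be the event that
\[
p\ge\frac{u(D)}{4e},\qquad|g(y_D)|\le1,\qquad
\frac1N\sum_{l\le j}w_N(y_D-x_{i_l})\le\frac jN\Phi_x(y_D)+1
\ \text{ for all }j\le n .
\]
Then $\PP(\mathcal A)\ge\frac12$. To see this, write
$p=\int_De^gu\big/\!\int e^gu$. By Markov's inequality, the denominator is at
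most $4$ with probability $\frac34-o(1)$ or more. By Jensen's inequality, the
numerator is at least $u(D)e^{\bar g}$, where $\bar g$ is Gaussian with variance
at most $1/m$. The second condition holds with probability $1-o(1)$. In the
third, the summands lie in $[0,1/m]$, and Hoeffding's inequality for sampling
without replacement bounds the probability of failure by $ne^{-2m^2/n}=o(1)$.

On $\mathcal A$, by Step~1 and \eqref{room}, for $1\le j\le n$,
\begin{equation}\label{target}
p\ge cp_*,\qquad1\le n_D(z^j)\le CNp+j,\qquad
\Xi(y_D)\le\Phi_{z^j}(y_D)-\frac{\kappa j}m+2 .
\end{equation}

\textbf{Step 3: congestion.}
Fix a cube $D$, one of the two cases, and $j\ge1$. Start from
$(x,\Xi)\sim\Pi$ and resample $j$ random coordinates in this fixed cube. By
\eqref{HS}, the resulting pair $(z,\Xi)$ has density
\[
\binom{n_D(z)}j\binom Nj^{-1}p^{-j}\le\Big(\frac{n_D(z)}{Np}\Big)^j
\]
with respect to $\Pi$. On the set defined by \eqref{target}, this is at most
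$(C+Cj/(Np_*))^j$. Under $\Pi$ and given $z$, the variable
$\Xi(y_D)-\Phi_z(y_D)$ is centred Gaussian with variance $1/m$. So the last
condition in \eqref{target} has conditional probability at most
\[
\exp\Big(-\frac m2\Big(\frac{\kappa j}m-2\Big)_+^2\Big)
\le\exp\Big(2j-\frac{\kappa^2j^2}{2m}\Big).
\]
For a given $z$, at most $N$ cubes have $n_D(z)\ge1$. Summing over cubes and
cases, we get, for every function $\Upsilon\ge0$,
\begin{equation}\label{congestion}
\int_{\mathcal C^c}\E\big[\Upsilon(z^j)\mathbf 1_{\mathcal A}\big]\,\pi(\dd x)
\le A_j\int\Upsilon\,\dd\pi,
\end{equation}
where $A_0=1$ and
\[
A_j=2N\max_{\rm(I),(II)}
\exp\Big(j\log\Big(C+\frac{Cj}{Np_*}\Big)-\frac{\kappa^2j^2}{2m}\Big).
\]
Since $j/N\le C\ell^s\log^2N$, the logarithm is at most $(1+o(1))L$ in case (I)
and at most $C$ in case (II). Maximising over $j$ gives
\[
\max_{j\le n}A_j\le\exp\Big(\frac{(1+o(1))mL^2}{2(1-2\eps)^2}\Big),
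\qquad A_n\le2Ne^{-cm\log^4N}\longrightarrow0 .
\]

\textbf{Step 4: conclusion.}
The configurations $z^{j-1}$ and $z^j$ differ only in the coordinate $i_j$, so
$\pi_{i_j}f$ takes the same value at both. Hence
\[
|f(z^j)-f(z^{j-1})|\le\mathcal G(f)(z^j)^{1/2}+\mathcal G(f)(z^{j-1})^{1/2},
\]
and therefore
\[
f(x)^2\le2f(z^n)^2+8(n+1)\sum_{j=0}^n\mathcal G(f)(z^j).
\]
Multiply by $\mathbf 1_{\mathcal A}$, take expectations and integrate over
$\mathcal C^c$. By \eqref{congestion},
\[
\frac12\int f^2\dd\pi\le2A_n\int f^2\dd\pi
+8(n+1)^2\max_jA_j\int\mathcal G(f)\,\dd\pi .
\]
The first term on the right can be absorbed. We conclude with \eqref{onesite},
since $a=o(\Gamma)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Fix $\eps>0$, and let $\tau_{\mathcal C}$ be the hitting time of $\mathcal C$.
By Proposition~\ref{prop:eigen}, applied with a sufficiently small parameter,
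the generator killed on $\mathcal C$ has its spectrum below
$-e^{-(1+\eps)\Gamma}$. Therefore
\[
\PP_{\hat\pi}(\tau_{\mathcal C}>t)\le\exp\big(-te^{-(1+\eps)\Gamma}\big).
\]
From an admissible configuration, \eqref{H1} and \eqref{entropy} give
\[
\PP(\tau_{\rm col}>1+t)\le N^Ce^{(1+\eps)\Gamma}/t,
\]
which tends to $0$ for $t=e^{(1+2\eps)\Gamma}$. Finally, the densities $u_t$ are
bounded by $\Lambda$, so they stay at a positive $\dist$-distance from Dirac
masses. For $\delta$ small this gives $\tau_{\rm br}\le\tau_{\rm col}$. Together
with Section~\ref{sec:lower}, the proof is complete.
\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

Choose $0<s<d/k-1$, and let $w$ be the Bessel potential of Example~\ref{ex}.
Its gradient is $O(|x|^{-s-1})$ and decays exponentially. So $K=-\nabla w$
belongs to $L^k$, with a norm proportional to $\theta$. For small $\theta$,
Proposition~\ref{prop:small} applies.

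For fixed $N$, the law of $X_t$ converges to the Gibbs measure $\hat\pi$, whose
density is proportional to $\exp(\frac N2\|\mu_x\|^2-\sum_iU(x_i))$. Fix
$\delta>0$. Bound the partition function from below by placing all particles in
$B_{c\ell}$, with $c$ so small that $\|\mu_x\|^2\ge(1-\delta/2)a$ there. Then
\[
\hat\pi\big(\|\mu_x\|^2\le(1-\delta)a\big)\le(C\ell^{-d})^Ne^{-\delta Na/4}.
\]
This tends to $0$ for every $\alpha>0$, because $a\asymp N^{\alpha s}$. Since
$w_N\le a$, and $w_N=o(a)$ outside $B_{\ell\log N}$, exchangeability gives
$\hat\pi(|x_1-x_2|\le\ell\log N)\to1$. The measure $u_\infty^{\otimes2}$ does
not charge the diagonal, and the corollary follows. \qed

\appendix
\section{Proof of Proposition~\ref{prop:small}}

We use \cite[Theorem 1.2]{MPZ} in the following form. Let $\vartheta_t$ be the
flow of $-F$. If $b$ is measurable and $|b|\le1$, the diffusion with drift
$-F-b$ has a transition density bounded by
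$Ct^{-d/2}\exp(-|y-\vartheta_t(x)|^2/(Ct))$ for $t\le1$. If $b=0$, the
$x$-gradient of this density obeys the same bound with an extra factor
$t^{-1/2}$.

The first bound shows that, for some $C_*\ge1$, the marginal densities $v_t$ of
such a diffusion are bounded by $C_*\|v_0\|_{L^\infty}$ for $t\le1$, and by
$C_*$ for $t\ge1$. The second bound and synchronous coupling show that the
semigroup $\hat P_t$ of $\Delta-F\cdot\nabla$ satisfies
\[
\|\nabla\hat P_tf\|_{L^\infty}\le C\,\mathsf k(t)\|f\|_{L^\infty},\qquad
\mathsf k(t)=(1\wedge t)^{-1/2}e^{-\lambda t}.
\]

Let $\Lambda=C_*\max\{\|u_0\|_{L^\infty},C_*+1\}$ and
$M=|K_0|(\R^d)+\|K_1\|_{L^\infty}$, and suppose that $M\Lambda\le1$. Consider
initial densities bounded by $\Lambda/C_*$. A flow of probability densities
bounded by $\Lambda$ produces a drift $|K*v|\le1$, so the Picard map preserves
this class of flows. For such densities,
\[
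\|v\,K*v-v'\,K*v'\|_{L^1}\le2M\Lambda\|v-v'\|_{L^1}.
\]
With Duhamel's formula, this shows that the Picard map is a contraction in
$L^\infty_tL^1_x$ when $M$ is small. Global solutions bounded by $\Lambda$
therefore exist. For two of them, $\mathsf e(t)=\|v_t-v'_t\|_{L^1}$ satisfies
\[
\mathsf e(t)\le C\,\mathsf k(t)\big(\mm(v_0)+\mm(v_0')\big)
+CM\Lambda\int_0^t\mathsf k(t-r)\,\mathsf e(r)\,\dd r .
\]
For $M$ small, it follows that
$\mathsf e(t)\le C(\mm(v_0)+\mm(v'_0))e^{-\lambda t/2}$ for $t\ge1$.

Apply this with $v'$ a time shift of $v$, and use the moment bound of
Lemma~\ref{lem:pde}. We find that $v_t$ converges exponentially fast in $L^1$.
The limit $u_\infty$ is stationary, bounded by $C_*$, and independent of $v_0$.
Interpolation with the H\"older bound of Lemma~\ref{lem:pde} gives exponential
convergence in $L^\infty$. This proves (i) and (ii) of
Assumption~\ref{ass:stable}, with $\delta_0=1$. \qed

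\medskip
In Example~\ref{ex}, $w\le C\theta|x|^{-s}$. By the Hardy--Littlewood--Sobolev
and H\"older inequalities, the left side of Assumption~\ref{ass:attr}(iii) is at
most $C\theta\|u_\infty\|_{L^{d/(d-s)}}\int f^2u_\infty$. Since
$u_\infty\le C_*$, that assumption holds for small $\theta$.

\end{document}
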